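\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Dns}{\Delta_{ns}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}

\title{Forward Jets and the Non-singular Terms in the CCFM Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the CCFM equation for forward jet production at small fixed
coupling, with soft emissions, exact transverse recoil and arbitrary
non-singular terms, and with a proven error of order $\bar\alpha_s$.
Without a collinear cutoff the non-singular terms are a leading-logarithmic
effect, unless a sum rule is satisfied. The standard kernels which satisfy it
have a spurious $\bar\alpha_s^{3/2}$ term in the small-$x$ exponent. We give
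a positive kernel with the full gluon splitting function which has neither
defect. We also show that the cancellation behind the Linked Dipole Chain
Model does not need the consistency constraint.
\end{abstract}

\section{Introduction}

Forward jets in deep inelastic scattering are among the most direct probes
of small-$x$ evolution \cite{Mueller}. Their measured rates are compared with
event generators based on the CCFM equation \cite{CCFM}, such as SMALLX
\cite{SMALLX}, CASCADE \cite{CASCADE} and LDCMC \cite{LDCMC}. Such a
comparison tests QCD only if the choices made in the generators are harmless.

L\"onnblad and Jung \cite{LJ} found numerically that two of the choices have
large effects: whether the consistency constraint is imposed, and how the
non-singular terms of the gluon splitting function are treated. They left
open how these terms should be included, and whether the Linked Dipole Chain
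(LDC) reformulation of CCFM holds without the constraint. A positive kernel
with the full splitting function was later proposed \cite{Smallx,Jung}, and
it is used in fits to data \cite{HJ,uPDF}. Its effects have been studied
numerically, and the non-singular terms are usually counted as non-leading
\cite{LJ,Jung,BMSS2}. The closest analytic result is due to Salam
\cite{Salam}, who showed that CCFM with the two singular terms gives the same
final states as BFKL \cite{BFKL} at leading-logarithmic accuracy.

Below we calculate the forward jet rate for a class of kernels which contains
all of these prescriptions at fixed coupling. We find which of them have the
BFKL limit, and how accurately. We then turn to the LDC model.

\section{CCFM and the kernels of the SMALLX and CASCADE programs}

We consider gluon chains with fixed coupling $a=\bar\alpha_s=3\alpha_s/\pi$
and no collinear cutoff. Let $\bk$ be the transverse momentum of the
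propagating gluon, $k=|\bk|$, and $\rho$ the scale which sets the maximum
angle. The differential form of the CCFM equation \cite{CCFM,uPDF} is
\begin{equation}
\rho\frac{\partial}{\partial\rho}\,x\mathcal A(x,\bk,\rho)
=2a\int_0^1\!dz\,\tilde P\,
\Big\langle \frac xz\mathcal A\Big(\frac xz,\bk',q\Big)\Big\rangle
-2a\sigma\,x\mathcal A(x,\bk,\rho).
\label{ccfm}
\end{equation}
Here $q=\rho/z$ and $\bk'=\bk+\bp$, the emitted gluon has transverse momentum
$p=(1-z)q$, and the brackets average over its azimuth. The last term gives
the Sudakov form factor $\exp(-a\sigma\int d\rho^2/\rho^2)$. We allow any
kernel of the form
\begin{equation}
\tilde P=\Big(\frac1z+h(z)\Big)\Delta+s(z),\qquad
\ln\Delta=-2a\int_z^1\!dz'\Big(\frac1{z'}+n(z')\Big)
\Big(\ln\frac{k}{z'q}\Big)_+ ,
\label{kernel}
\end{equation}
where $h,s,n$ are bounded real functions independent of $a$, and
$X_+=\max(X,0)$. To make them bounded, the soft pole $1/(1-z)$ is replaced in
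both real and virtual terms by $r(z)=\min(1/(1-z),\Lambda)$, with any fixed
$\Lambda\ge3$. We use the variables
\[
\tau=\ln(k/\rho),\qquad t=\ln(k/q),\qquad y=\ln(1/z)=\tau-t .
\]
For $n=0$, $\Delta$ is the full non-Sudakov form factor of \cite{KMS}, used
in \cite{LJ}:
\begin{equation}
\Dns=\exp[-a(\tau_+^2-t_+^2)].
\label{full}
\end{equation}
The older, simple form is $\exp[-a(\tau^2-t^2)]$. The consistency constraint
$k^2>zq^2$ reads $t>-\tau$.

As in \cite{Mueller}, the forward jet is the first emission from a collinear
gluon with a smooth, bounded momentum density $G$. Let the jet have momentum
fraction $x_J$ and transverse momentum $p_J$. Its rapidity distance from the
maximum angle is $\eta=\ln(x_J\rho/xp_J)$. We write $F(\eta,\bk,\rho)$ for
the contribution of these events to $x\mathcal A$ per unit jet rapidity,
omitting the factor $a$ of the jet vertex. At fixed $p_J$ the rapidity
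element is $dz/z(1-z)$, so that
\begin{equation}
F(0,\bk,\rho)=J(\bk)\,z(1-z)\tilde P\,\frac{G(x_J/(1-z))}{G(x_J)},
\qquad z=\frac1{1+e^\tau}.
\label{init}
\end{equation}
Here $J$ is $G(x_J)/\pi k^2$ times the jet selection. We take $J$ to be
smooth, with compact support on which $k>0$ and $G(x_J)>0$. The cross section
is $F$ folded with the off-shell quark box, where the usual choice
$\rho^2=\hat s+k^2$ gives $\rho\ge k$.

We expand $J=\sum_\ell\int d\nu\,\hat J_{\ell\nu}\varphi_{\ell\nu}$ in the
functions $\varphi_{\ell\nu}=k^{-1+2i\nu}e^{i\ell\phi}$. They satisfy
\cite{BFKL}
\begin{equation}
\int\frac{d^2p}{\pi p^2}\big[\varphi(\bk+\bp)-\Theta(k-p)\varphi(\bk)\big]
=\chi\varphi(\bk),\qquad
\chi=2\psi(1)-2\,\mathrm{Re}\,\psi\Big(\frac{1+|\ell|}2+i\nu\Big),
\label{bfkl}
\end{equation}
with $\chi\le4\ln2$. A bar will denote the integral over $0<z<1$, and
\[
s_1=\int_0^1\!dz\,s(z)\ln\frac1z,\qquad
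H=\int_0^1\!dz\,h(z)\int_z^1\!dz'\,n(z').
\]

\begin{theorem}\label{main}
Fix $R>1$. As $a\to0$, uniformly for $1/R\le a\eta\le R$ and $\rho\ge k$,
\begin{equation}
F=\big(1+\bar n\sqrt{\pi a}\big)\sum_\ell\int\!d\nu\,
\hat J_{\ell\nu}\,\varphi_{\ell\nu}(\bk)\,e^{\omega\eta}
+O\big(a\,\rho^{1/2}k^{-3/2}\big),
\label{result}
\end{equation}
where
\begin{equation}
\omega=a(\chi+2\delta)+\sqrt\pi\,b\,a^{3/2},\qquad
\delta=\bar h+\bar s-\sigma-\bar n,\qquad
b=\bar n\chi+\bar n^2-2H+2s_1 .
\label{omega}
\end{equation}
The same formula holds in each of the following variants:
\begin{enumerate}
\item[(i)] any set of emissions with $zq^2>k^2$ is vetoed;
\item[(ii)] $n=0$, and the simple form factor is used with the constraint;
\item[(iii)] a function of $\tau$ of size $O(\min(1,e^{-\tau}))$ is added to
$\sigma$.
\end{enumerate}
\end{theorem}

The proof is in section 3. The BFKL result is eq.~(\ref{result}) with unit
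prefactor and $\omega=a\chi$. A kernel therefore has the BFKL limit if and
only if it obeys the sum rule $\delta=0$. Otherwise the forward jet rate is
wrong by a power, $(x_J/x)^{2a\delta}$. The consistency constraint, in
contrast, changes the rate only at order $a$.

The reason is that CCFM evolves in angle, and the angular range $\eta$ grows
like $\ln(1/x)$ even at fixed $k$. Any finite mismatch between real and
virtual terms accumulates over this whole range. For a change in $\sigma$
this is an exact statement, since $\sigma$ enters $F$ only through the factor
$e^{-2a\sigma\eta}$.

To apply the theorem we write the gluon splitting function as
\[
P_g=\frac1z+r+2m,\qquad m(z)=-1+\tfrac12z(1-z).
\]
Then $\bar m=-11/12$ and $\int_0^1m\ln(1/z)\,dz=-67/72$. The singular Sudakov
form factor has $\sigma=\bar r$, and that of one-loop DGLAP evolution has
$\sigma=\bar r+\bar m$. Using $2H=\bar n^2$ for $h=n$, we obtain
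table~\ref{tab}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llllcc}
\hline
 & $\tilde P$ & $\sigma$ & kernel from & $2\delta$ & $b$\\ \hline
(a) & $\Dns/z+r$ & $\bar r$ & \cite{SMALLX,CASCADE} & $0$ & $\frac{\pi^2}3$\\
(b) & $\Dns/z+r+2m$ & $\bar r$ & \cite{LJ} & $-\frac{11}3$ &
$\frac{\pi^2}3-\frac{67}{18}$\\
(c) & $\Dns(1/z+r)$ & $\bar r$ & \cite{Salam,LJ} & $0$ & $0$\\
(d) & $\Dns P_g$ & $\bar r$ & \cite{LJ} & $-\frac{11}3$ & $0$\\
(e) & $\Dns P_g$ & $\bar r+\bar m$ & \cite{LJ} & $-\frac{11}6$ & $0$\\
(f) & $(1/z+m)\Delta+r+m$, \ $n=m$ & $\bar r+\bar m$ & \cite{Smallx,Jung} &
$0$ & $\frac{\pi^2}3-\frac{67}{36}-\frac{11}{12}\chi$\\
(g) & $\Dns P_g$ & eq.~(\ref{new}) & this paper & $0$ & $0$\\ \hline
\end{tabular}
\caption{The coefficients in eq.~(\ref{omega}). The value of $\delta$ is
independent of $\Lambda$. The entry $\pi^2/3$ is the large-$\Lambda$ limit of
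$2\int_0^1 r\ln(1/z)\,dz$.}
\label{tab}
\end{table}

Rows (d) and (e) are the positive kernel suggested in \cite{LJ}, with the two
natural Sudakov form factors. Neither has the BFKL limit. In row (d) the
intercept is $(4\ln2-11/3)a=-0.89\,a$, so the rate falls with decreasing $x$
instead of rising.

Row (f) is the kernel used in present fits.\footnote{In the published form
factor we read the lower limit of the $z'$ integral as $z$, which is needed
to recover eq.~(\ref{full}) for $n=0$. If row (f) is combined with the
singular Sudakov form factor, as in the printed eqs.~(4), (6) and (7) of
\cite{uPDF}, then $2\delta=-11/6$. We make no statement about the program
code.} It obeys the sum rule, as does the original kernel (a). At
$\chi=4\ln2$, however, their exponents are
\[
\omega_{\rm(a)}=2.77\,a+5.83\,a^{3/2},\qquad
\omega_{\rm(f)}=2.77\,a-1.97\,a^{3/2}.
\]
These corrections are parametrically larger than next-to-leading ones. They
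have no counterpart in the BFKL kernel of QCD, which is a series in integer
powers of $a$. No other choice of $h$, $s$ and $n$ solves the problem.

\begin{corollary}
Suppose that a kernel of the form (\ref{kernel}) has the one-loop DGLAP real
and virtual terms, $1/z+h+s=P_g$ and $\sigma=\bar r+\bar m$. It has the BFKL
limit if and only if $\bar n=-11/12$. It never agrees with BFKL up to $O(a)$.
\end{corollary}

\begin{proof}
Here $\delta=\bar m-\bar n$. If $\delta=0$, the difference from BFKL is
\[
\sqrt{\pi a}\,\sum_\ell\int d\nu\,\hat J\varphi\,e^{a\eta\chi}
(\bar n+a\eta b)+O(a).
\]
Since $\bar n\ne0$, the first term does not vanish identically unless $J=0$.
\end{proof}

The remedy is to let the Sudakov form factor depend on $k$, as it does in the
different scheme of \cite{TMDP}. We take
\begin{equation}
\tilde P=\Dns P_g(z),\qquad
\sigma=\bar r+\int_{z_*}^1\!dz\,\big[-2+z(1-z)\big],\qquad
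z_*=\min\Big(\frac12,\frac{\rho}{\rho+k}\Big).
\label{new}
\end{equation}

\begin{corollary}
In eq.~(\ref{new}) both $\tilde P$ and $\sigma$ are positive, and for
$\rho\ge k$ the Sudakov form factor is exactly that of one-loop DGLAP
evolution. The forward jet rate agrees with BFKL up to $O(a)$, with or
without the consistency constraint.
\end{corollary}

\begin{proof}
We have $1/z\ge1$, $r\ge1$ and $\bar r=1+\ln\Lambda>11/6$, which gives
positivity. For $\rho\ge k$, the symmetry of $m$ gives
$\sigma=\bar r+\bar m$. For $\rho<k$ we have
$\sigma=\bar r+2\bar m+O(e^{-\tau})$. Theorem~\ref{main} then applies with
$h=r+2m$ and $s=n=0$, so that $\delta=b=0$.
\end{proof}

\section{The CCFM equation at small coupling}

We prove Theorem~\ref{main} by constructing an approximate solution and
bounding the error by a positive one. The angle $\rho/x$ is the same on both
sides of eq.~(\ref{ccfm}), which therefore becomes
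\begin{equation}
\partial_\eta F=\cL F,\qquad
\cL f=\partial_\tau f-2a\sigma f+2aKf,\qquad
Kf=\int_0^1\!dz\,\tilde P\,\langle f(\bk',q)\rangle ,
\label{L}
\end{equation}
with $\partial_\tau$ taken at fixed $\bk$. Since $k'\le k+p$ and $q=\rho+p$,
the new value $\tau'=\ln(k'/q)$ obeys $\tau'\le\tau_+$. The equation thus
closes on the region $0\le\eta\le R/a$, $\tau+\eta\le R/a$, where we work
from now on. There
\[
\Delta=\Dns e^{-2aN},\qquad
N=\int_z^1\!dz'\,n(z')\Big(t+\ln\frac1{z'}\Big)_+=O(1+t_+),
\]
and $aN$ is bounded. Let $\hat\cL$ and $\hat K$ be the operators with $h,s$
replaced by $|h|,|s|$. We set $\eps=\sqrt a$ and $\xi=\eps\tau_+$, and define
\[
U=\frac{e^{-\xi^2}}k,\qquad V_\beta=\frac{e^{-\beta\tau}}k,\qquad
V=V_{1/2},\qquad W=V_{M\eps},
\]
with a constant $M$ fixed below. The Gaussian in $U$ is the known behaviour
of the CCFM density for $\rho\ll k$ \cite{BMSS1,Salam}. The letter $C$ denotes
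constants independent of $a$, and $\Pi$ denotes polynomials. We often use
$\Pi(\xi)U\le CW$. By scale invariance we may put $k=1$ in all estimates.

Two facts control the recoil. For $t\ge1$ we have $p\le e^{-t}$, so
\begin{equation}
\bk'=\bk+O(e^{-t}),\qquad \tau'=t+O(e^{-t}).
\label{near}
\end{equation}
For $t<1$ we have $q\ge\max(p,1/e)$ and $|dt|=dp/q$. Hence, uniformly for
$0\le\beta\le\frac12$,
\begin{equation}
\int_{t<\min(1,\tau)}\!\!dt\,\langle V_\beta(\bk',q)\rangle
\le\int\frac{d^2p}{2\pi p}\,
\frac{\max(p,1/e)^{\beta-1}}{|\bk+\bp|^{1+\beta}}\le C .
\label{far}
\end{equation}

\begin{lemma}\label{lyap}
For a suitable $M$ and small $a$,
\[
\hat\cL V\le-\tfrac14V+CaU,\qquad \hat\cL W\le-\eps W+C\eps U .
\]
\end{lemma}

\begin{proof}
For $\tau,\beta>0$,
\begin{equation}
\int_0^\tau e^{at^2-\beta t}\,dt\le\frac{4+e^{a\tau^2-\beta\tau}}\beta .
\label{gauss}
\end{equation}
Indeed, the exponent is at most $-\beta t/2$ for $t\le\beta/2a$, it is
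symmetric about $t=\beta/2a$, and its slope is at least $\beta$ for
$t\ge\beta/a$.

The measure in $\hat K$ is at most $C(\Dns+e^{t-\tau})dt$. Let
$0<\beta\le\frac12$. For $\tau\le1$, eq.~(\ref{far}) gives
$\hat KV_\beta\le CV_\beta$. For $\tau>1$ the region $t<1$ gives at most
$C(U+e^{-\tau})$. By eqs.~(\ref{near}) and (\ref{gauss}), the region $t\ge1$
gives at most $C(U+V_\beta)/\beta$. Therefore
\[
\hat\cL V_\beta\le-\beta V_\beta+C_0\frac a\beta(U+V_\beta),
\]
with $C_0$ independent of $\beta$. Take $\beta=\frac12$, and $\beta=M\eps$
with $M=C_0+1$.
\end{proof}

\begin{lemma}\label{expand}
Let $u(\xi)=u_0+\eps v(\xi)$, where $u_0$ is a bounded constant and
$v,v',v''$ are bounded by a fixed polynomial. Let
$f=\varphi(\bk)\Phi(\tau)$ with $\Phi=e^{-\xi^2}u(\xi)$. Then
\[
\cL f=\varphi\,e^{-\xi^2}\big[\eps L_0u+aL_1u+a\eps\,u_0Q\big]+O(a^2W+aV),
\]
where
\begin{align*}
L_0u&=u'-2\xi u+2\int_0^\xi u\,d\xi',\\
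L_1u&=\chi u(0)+2(\delta+\bar n)u-4\bar n\int_0^\xi\xi'u\,d\xi',\\
Q&=\tfrac43\bar n^2\xi^3+4(s_1-H)\xi .
\end{align*}
The constant in the error grows at most polynomially with $|\ell|+|\nu|$.
\end{lemma}

\begin{proof}
The function $\Phi$ is bounded, it is constant for $\tau<0$, and
$|\Phi'(\tau)|\le a\Pi(\tau)e^{-a\tau^2}$ for $\tau>0$. For $\tau\le1$, both
$\cL f$ and the displayed main term are $O(aV)$, by eq.~(\ref{far}) and
$L_01=0$. Now let $\tau>1$. We need $Kf$ up to $O(aW+V)$.

\emph{Recoil in the $1/z$ term.} For $t\ge1$, eq.~(\ref{near}) gives
$|\Phi(\tau')-\Phi(t)|\le a\Pi(t)e^{-t-at^2}$. For $t<1$ we have
$\tau'\le\ln(1+e)$, and the difference is $O(a)$. By eq.~(\ref{far}) we may
thus replace $\Phi(\tau')$ by $\Phi(t)$, at the cost of $O(aU)$. The term
becomes
\[
e^{-\xi^2}\int_{-\infty}^\tau\!dt\,e^{-2aN}u(\eps t_+)
\big[\varphi(\bk)\Theta(t)+\Psi\big],\qquad
\Psi=\langle\varphi(\bk')\rangle-\varphi(\bk)\Theta(t).
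\]
Here $\Psi=O(e^{-t})$ for $t\ge1$, and $\int_{t<1}|\Psi|dt\le C$. Also
$e^{-2aN}u(\eps t_+)=u(0)+O(a\Pi(t_+))$. Finally,
\[
\int_{-\infty}^\tau\!\Psi\,dt=\int_0^\infty\!\frac{dp}{p+\rho}
\big[\langle\varphi(\bk+\bp)\rangle-\Theta(1-\rho-p)\varphi(\bk)\big]
=\tfrac12\chi\varphi+O(\tau e^{-\tau}),
\]
by eq.~(\ref{bfkl}), because the square bracket is $O(p)$ at small $p$. So
$\Psi$ contributes $\frac12\chi u(0)\varphi e^{-\xi^2}+O(aU+V)$.

\emph{The rest of the $1/z$ term.} For $t\ge0$ we have
$N=\bar nt+O(1+\tau z)$. Exchanging the integrations gives
\[
\int_0^\tau\!N\,dt=\frac12\int_0^1\!dz'\,n(z')\,(\tau^2-\ln^2z')_+
=\tfrac12\bar n\tau^2+O(1).
\]
It follows that $\int_0^\tau(N-\bar nt)\,u(\eps t)\,dt=O(\Pi(\xi))$: use the
second estimate for $u_0$ and the first for $\eps v$. We expand $e^{-2aN}$ to
second order. The integrated remainder is $O(a^3\tau^4\Pi)=O(a\Pi(\xi))$, so
\[
\int_0^\tau\!e^{-2aN}u(\eps t)\,dt=\frac1\eps\int_0^\xi\!u\,d\xi'
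-2\bar n\int_0^\xi\!\xi'u\,d\xi'+\tfrac23\eps u_0\bar n^2\xi^3+O(a\Pi(\xi)).
\]

\emph{The $h$ and $s$ terms.} These have the measure $dz=e^{t-\tau}dt$. By
eqs.~(\ref{near}) and (\ref{far}), replacing $\langle f(\bk',q)\rangle$ by
$\varphi(\bk)\Phi(t)\Theta(t)$ costs $O(\tau e^{-\tau})=O(V)$. After the
expansions below, extending the integrals from $z=e^{-\tau}$ to $z=0$ also
costs $O(V)$.

In the $h$ term we use $N=\tau\int_z^1n+O(y)$ and
$u(\xi-\eps y)=u(\xi)+O(ay\Pi(\xi))$. It equals
\[
\varphi e^{-\xi^2}\big(\bar hu-2\eps u_0H\xi\big)+O(aW+V).
\]
In the $s$ term we expand $\Phi(\tau-y)$ to first order in $y$. On
$[\tau-y,\tau]$ we have $|\Phi''|\le CaWe^{y/2}$, since $M\eps\le\frac12$.
The remainder is therefore integrable against $dz=e^{-y}dy$, and the term
equals
\[
\varphi\,(\bar s\Phi-s_1\Phi')+O(aW+V)
=\varphi e^{-\xi^2}\big(\bar su+2\eps u_0s_1\xi\big)+O(aW+V).
\]

We multiply these contributions by $2a$, and add $-2a\sigma f$ and
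$\partial_\tau f=\eps\varphi e^{-\xi^2}(u'-2\xi u)$. This gives the stated
formula. The labels $\ell,\nu$ entered the errors only through $\chi$ and the
gradient of $\varphi$.
\end{proof}

Applying Lemma~\ref{expand} to $\hat\cL$, with $u=1$ and $\varphi=1/k$, we
also get
\begin{equation}
\hat\cL U\le Ca(W+V).
\label{LU}
\end{equation}

Both lemmas and eq.~(\ref{LU}) hold in the three variants, separately or
combined.
\begin{itemize}
\item In (i) we keep the same $\hat\cL$. For $\tau\le1$ nothing changes. For
$\tau>1$ and $t<-1$ we have $k'\ge q/3$, so $V_\beta(\bk',q)\le Ce^t$. The
veto acts at $t<-\tau$, and so it changes $Kf$ by $O(e^{-\tau})=O(V)$.
\item In (ii) the kernel also gains a piece bounded by
$Ce^{-a\tau^2}(e^{at^2}-1)dt$ on $-\tau<t<0$, which we add to $\hat K$. We
have $(e^{at^2}-1)e^{t}\le Ca\,e^{at^2-|t|/2}$. By eqs.~(\ref{far}) and
(\ref{gauss}), this piece maps each $V_\beta$ to a function which is
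$O(a(U+V))$ and vanishes for $\tau<0$. This is within all the errors above.
\item In (iii), $\sigma$ stays bounded, and $\cL f$ in Lemma~\ref{expand}
changes by $O(aV)$.
\end{itemize}

We can now construct the approximate solution. Define $g$ by $g(0)=0$ and
$g'(\xi)=e^{\xi^2}\int_\xi^\infty e^{-\zeta^2}d\zeta$. Both $g'$ and
$g''=2\xi g'-1$ are bounded. From $(L_0u)'=u''-2\xi u'$ and $L_0u(0)=u'(0)$ we
find
\[
L_01=0,\qquad L_0\xi=1-\xi^2,\qquad L_0\xi^2=2\xi-\tfrac43\xi^3,\qquad
L_0g=\tfrac12\sqrt\pi-\xi .
\]
Put $\lambda=\chi+2\delta$ and $u_*=1+\eps u_1+au_2$, with
\[
u_1=-2\bar n\xi,\qquad u_2=3\bar n^2\xi^2+2b\,g .
\]
Since $L_11=\lambda+2\bar n(1-\xi^2)$, we have $L_0u_1+L_11=\lambda$. At the
next order,
\[
(L_1-\lambda)u_1+Q=4\bar n^2\xi^3+(2b-6\bar n^2)\xi=\sqrt\pi\,b-L_0u_2 .
\]
By Lemma~\ref{expand}, $\varphi e^{-\xi^2}u_*$ is thus an eigenfunction of
$\cL$ with eigenvalue $\omega$, up to $O(a^2W+aV)$.

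To match the initial condition we add the transient
\[
w(\theta,\xi)=2\bar n\Big[e^{-\theta^2}\int_0^\xi e^{-2\theta\zeta}d\zeta
-\int_\theta^\infty e^{-\zeta^2}d\zeta\Big].
\]
It satisfies $\partial_\theta w=L_0w$, as one checks at $\xi=0$ and after one
differentiation in $\xi$. It starts from $w(0,\xi)=-u_1-\bar n\sqrt\pi$, and
$w,w',w''$ are $O((1+\xi)e^{-\theta})$. Set
\[
F_0=\sum_\ell\int\!d\nu\,\hat J\varphi\,e^{\omega\eta}e^{-\xi^2}
\big[(1+\bar n\sqrt{\pi a})\,u_*(\xi)+\eps\,w(\eps\eta,\xi)\big].
\]
For small $a$ we have $\omega\le Ca$ for all $\ell,\nu$, and $\hat J$
decreases faster than any power. The errors can therefore be summed, and
\begin{equation}
|(\partial_\eta-\cL)F_0|\le C\big[(a^2+a\eps\,e^{-\eps\eta})W+aV\big].
\label{res}
\end{equation}
At $\eta=0$ we have $F_0=Je^{-\xi^2}+O(aW)$. In eq.~(\ref{init}) we have
$t=\ln(1-z)<0$, $N=O(1)$ and $z\le e^{-\tau/2}$, so
$F=Je^{-\xi^2}+O(aU+V)$ at $\eta=0$. This is also true in the variants: the
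constraint vetoes the jet vertex only for $\tau<1$, and the simple form factor
changes an allowed vertex by a factor $1+O(a)$. Thus
$|F-F_0|\le C(aW+V)$ at $\eta=0$.

It remains to propagate the error. By the proof of Lemma~\ref{lyap}, $\hat K$
is bounded in the norm $\sup|f|/(W+V)$. The evolution without emissions is
bounded too, because $W$ and $V$ decrease with $\tau$. The expansion in the
number of emissions therefore converges to the unique solution, and term by
term $|e^{\eta\cL}f|\le e^{\eta\hat\cL}|f|$. Let $A,B,D\ge0$ solve
\begin{align*}
A'&=C\eps B+CaD, & A(0)&=0,\\
B'&=-\eps B+CaA+a^2+a\eps\,e^{-\eps\eta}, & B(0)&=a,\\
D'&=-\tfrac14D+CaA+a, & D(0)&=1,
\end{align*}
with $C$ the largest constant in Lemma~\ref{lyap} and eq.~(\ref{LU}). Those
inequalities give
\[
(\partial_\eta-\hat\cL)(AU+BW+DV)\ge(a^2+a\eps\,e^{-\eps\eta})W+aV .
\]
Duhamel's formula and eq.~(\ref{res}) then show that $|F-F_0|$ is at most a
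constant times $AU+BW+DV$.

In the derivative of $X=A+CB+4CaD$ the terms in $B$ and $D$ cancel, and
\[
X'\le C'\big(aX+a^2+a\eps\,e^{-\eps\eta}\big),\qquad X(0)=O(a).
\]
By Gronwall's inequality $X=O(a)$ for $a\eta\le R$. Hence $A$ and $B$ are
$O(a)$, and $D\le e^{-\eta/4}+O(a)$. For $\rho\ge k$ we have $\xi=0$,
$u_*=1$ and $U\le W\le V=\rho^{1/2}k^{-3/2}$. For $a\eta\ge1/R$, both
$e^{-\eta/4}$ and $w(\eps\eta,0)$ are $O(a)$. This proves
Theorem~\ref{main}. \qed

\section{The Linked Dipole Chain Model and the consistency constraint}

The LDC model \cite{LDC} moves the emissions which do not change $k$ to the
final state. It is derived in the strongly ordered limit, where
$\tilde P=\Dns/z$, $\sigma=0$, $1-z\to1$, and emissions with $q<k$ leave $k$
unchanged. With the consistency constraint, the sum over these emissions
cancels the non-Sudakov form factor \cite{LDC,AI}. Salam obtained the
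cancellation without the constraint after a step up in $k$, by conservation
of probability (eq.~(2.14) of \cite{Salam}). We extend his argument to steps
down, which are the ones that the constraint affects.

Consider a propagator $k$ between two initial-state emissions with
$q,q'\ge k$, and let $d=\ln(q/k)$. Let $Y$ be the sum of $\ln(1/z)$ over the
first of these emissions and all those inserted between the two. The weight
of the link is
\[
S=\sum_{i\ge0}\int\prod_{j=0}^i dy_j\,\Delta_{ns,j}
\prod_{j=1}^i2a\frac{dq_j}{q_j}\,\Theta(k>q_j>z_{j-1}q_{j-1})\;
\Theta(q'>z_iq_i)\,\delta\Big(Y-\sum_{j=0}^i y_j\Big),
\]
with $q_0=q$.

\begin{theorem}\label{ldc}
For every $a>0$ and $Y>0$, the weight $S$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\hline
 & without the constraint & with the constraint\\ \hline
full form factor & $\Theta(q'>e^{-Y}q)$ & $\Theta(Y>2d)\,e^{-ad^2}$\\
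simple form factor & $\Theta(q'>e^{-Y}q)\,e^{a[d^2-(d-Y)_+^2]}$ &
$\Theta(Y>2d)$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Let $\tau$ start at $-d$ and grow at unit speed for a time $Y$. Let it jump to
each $t\in(0,\tau)$ at the rate $2a\,dt$. The total rate is at most $2aY$, so
this is a well-defined Markov process. The probability of moving from $t$ to
$\tau$ without a jump is $\exp[-a(\tau_+^2-t_+^2)]$, which is
eq.~(\ref{full}). With $q_j=ke^{-t_j}$, the terms of $S$ are the
probabilities of its histories. Thus $S$ is the probability that
$q'>ke^{-\tau(Y)}$.

If $Y\le d$ there is no jump, and this condition is $q'>e^{-Y}q$. If $Y>d$,
then $\tau(Y)>0$ and both conditions hold. This gives the first entry.

The inserted emissions have $t>0$, so they obey the constraint, and the two
form factors agree for them. Only the first factor is affected by the other
choices. The constraint requires $y_0>2d$, that is, $Y>2d$ and no jump before
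$\tau=d$. This has probability $e^{-ad^2}$. The simple form multiplies the
weight by $\exp\{a[d^2-(d-y_0)_+^2]\}$, and $(d-y_0)_+=(d-Y)_+$ in every
history. This gives the other three entries.
\end{proof}

The lower right entry is the known LDC result. The upper left entry answers
the question in \cite{LJ}: with the form factor used there and no constraint,
the cancellation is exact, and only angular ordering remains.

The resulting chain can be summed in closed form. A step from $k_1$ to $k_2$
has weight $aS\,dY\,dk_2^2/\max(k_1^2,k_2^2)$. We take moments with
$e^{-\omega Y}(k_2^2/k_1^2)^{-\gamma}$, and set $q'=k$ in the last link. A
step up then gives $T_\uparrow=a/\omega\gamma$. A step down gives
$T_\downarrow=a/\omega(1-\gamma+\omega/2)$, unless it is followed by a step
up. If such a pair changes $\ln k^2$ by $-v_1$ and $v_2$, the link between
them needs $Y>(v_1-v_2)_+/2$, so the pair gives
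\[
\frac{a^2}{\omega^2}\int_0^\infty\!dv_1dv_2\,
e^{-(1-\gamma)v_1-\gamma v_2-\omega(v_1-v_2)_+/2}
=\Big(1+\frac\omega2\Big)T_\downarrow T_\uparrow .
\]
These pairs cannot overlap, so the sum over all chains is
$(1-T_\uparrow-T_\downarrow-\frac\omega2T_\downarrow T_\uparrow)^{-1}$. With
the constraint and the simple form factor there is no pair term, and
$T_\downarrow=a/\omega(1-\gamma+\omega)$. The poles in the two cases lie at
\[
\gamma\Big(1-\gamma+\frac\omega2\Big)
=\frac a\omega\Big(1+\frac\omega2+\frac a2\Big)
\qquad\mbox{and}\qquad
\gamma(1-\gamma+\omega)=\frac a\omega(1+\omega).
\]
The small-$x$ exponent is the value of $\omega$ at which the two roots in
$\gamma$ meet. It is $4a-6a^2+O(a^3)$ without the constraint and
$4a-16a^2+O(a^3)$ with it. The leading coefficient is $4$ rather than $4\ln2$
because of the strong ordering. The constraint thus lowers the exponent at
order $a^2$, as allowed by Theorem~\ref{main}, and in the direction found in
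\cite{LJ}.

For the kernel (\ref{new}) the non-Sudakov form factor becomes part of an
ordinary Sudakov form factor even without ordering in $z$. Take two emissions
with $p\ge k$, and neglect only the transverse recoil of those between them.
In each factor (\ref{full}), $t$ and $\tau$ are the values of $\ln(k/\rho)$
just before and just after the emission, and $t\le0$ at both ends of the
link. The product telescopes to $\exp(-2a\int\tau_+d\eta)$. Since
$\tau_++\sigma=\int_{z_*}^1P_g\,dz$, all form factors together give
\[
\exp\Big(-2a\int d\eta\int_{z_*}^1P_g(z)\,dz\Big).
\]
The condition $z>z_*$ is the same as $p<\max(k,\rho)$. In backward evolution
this is the probability of no emission with $p<k$, times a Sudakov factor for
$k<p<\rho$. The emissions with $p<k$ are therefore added with total
probability one, with the full splitting function.

\section{Open questions}

The two sensitivities found in \cite{LJ} are of different orders. The
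consistency constraint is a next-to-leading effect. The non-singular terms
are a leading effect unless $\delta=0$, and in the standard prescription they
still act at relative order $\sqrt{\bar\alpha_s}$. With eq.~(\ref{new}) they
act only at order $\bar\alpha_s$.

This suggests why generators can respond differently to the same terms. Over
a range $\eta\sim1/a$, an LDC chain has a number of splittings of order one,
each with $\ln(1/z)\sim1/a$. A CCFM chain has about $\sqrt{\pi a}\,\eta$
splittings from the $1/z$ term \cite{Salam}, each with
$\ln(1/z)\sim1/\sqrt a$, so moderate values of $z$ never become rare. We have
not tested this interpretation with the programs.

Theorem~\ref{main} is asymptotic, and the constant in its error may depend on
the soft regulator $\Lambda$. It does not cover quarks, a running coupling or
a collinear cutoff $Q_0$. The effects found here come from emissions with
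$\ln(k/q)\sim1/\sqrt a$, so we expect a cutoff to modify them unless
$a\ln^2(k/Q_0)\gg1$. This condition is not met at HERA, and the exponents in
table~\ref{tab} are not predictions for those data. It remains to be seen
whether a generator based on eq.~(\ref{new}), fitted to $F_2$, describes the
measured forward jet rates.

\end{document}
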